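\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,euscript}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eO}{\EuScript O}
\newcommand{\eF}{\EuScript F}
\newcommand{\eG}{\EuScript G}
\newcommand{\eT}{\EuScript T}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\sm}{\setminus}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
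\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Connectedness of pre-images]{A short proof of the connectedness theorem for partially ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every characteristic, of Halic's connectedness theorem for pre-images of partially ample subvarieties. It rests on the fact that the dualizing sheaf of a projective variety has only scalar endomorphisms. Resolution of singularities, formal duality, and the vanishing theorems of Koll\'ar and Lichtenbaum are not used. The accompanying assertion on fundamental groups is false as originally stated; we give a counterexample and prove a corrected form.
\end{abstract}

\maketitle

\section*{Introduction}

A theorem of Hartshorne~\cite[Corollary~III.3.9]{hart-as} says that a closed subset $Y$ of a smooth projective variety $X$ is connected as soon as $\cd(X\sm Y)\les\dim X-2$. B\u adescu~\cite[Theorem~7.6]{bad} proved this for singular $X$, and the consequence for pre-images by finite morphisms is recorded in~\cite[Corollary~1.4]{bad+rep}. Building on the work of Totaro~\cite{tot} and Ottem~\cite{ottm}, Halic~\cite{hlc} defined partially ample subvarieties and showed that they satisfy a connectedness theorem of Fulton--Hansen type. The purpose of this note is to simplify the proof of his result.

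\begin{mainthm}[cf.~\ref{thm:cd}, \ref{thm:q}, \ref{cor:pi1}]
Let $f:V\to X$ be a morphism of irreducible projective varieties over an algebraically closed field, and $Y$ a closed subscheme of $X$. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $f$ is surjective and $\cd(X\sm Y)\les\dim X-2$;
\item[\rm(ii)] $Y$ is $\big(\dim f(V)+\dim Y-\dim X-1\big)$-ample.
\end{enumerate}
Then $f^{-1}(Y)$ is non-empty and connected. If moreover $V\sm f^{-1}(Y)$ is unibranch, for instance normal, then $\pi_1^{alg}(f^{-1}(Y))\to\pi_1^{alg}(V)$ is surjective.
\end{mainthm}

The connectedness statements are those of~\cite[Theorems~2.2, 2.7]{hlc}, without the restriction to characteristic zero. The surjectivity is asserted there with no condition on the singularities of $V$. In that form \emph{it is false}, already when $Y$ is a line in $\PP^2$ (cf.~Example~\ref{expl}). The argument of~\cite[Corollary~2.3]{hlc} requires the connected \'etale covers of $V$ to be irreducible. Corollary~\ref{cor:pi1} includes that case and gives a necessary and sufficient condition in general.

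Halic's proof resolves the singularities of $V$ and then combines formal duality, Lichtenbaum's theorem, the Leray spectral sequence, and Koll\'ar's theorem on higher direct images. The older literature provides a shorter route, the simplest one known to us. One reduces to a finite morphism by Stein factorization, as in~\cite[\S2]{bad+rep}. One then rules out a splitting $Y=A\sqcup B$ by a Mayer--Vietoris sequence; see~\cite[Proposition~19.2.7]{br+sh} and~\cite[\S1]{varb} for the local version and its projective consequences. The substance of this argument lies in the vanishing theorem of Lichtenbaum and Hartshorne~\cite{klm,hart-cdav}, which kills the top cohomology of all coherent sheaves on the open varieties $X\sm A$ and $X\sm B$.

We keep the Stein factorization and the Mayer--Vietoris sequence, and \emph{dispense with the vanishing theorem}. It is enough to have one non-zero class on $X$ which restricts to zero on both open sets. After a blow-up, $A$ and $B$ are Cartier divisors, and the generator of $H^{\dim X}(X,\omega_X)$ is such a class: it dies as soon as one allows a first-order pole along either of them. This is checked on the projective variety itself, by Nakayama's lemma. Thus case~(i) needs no local cohomology, completion, passage to a limit, or induction on the dimension.

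The ingredients have precedents. Totaro~\cite[proof of Theorem~9.1]{tot} uses the torsion-freeness of $\omega_X$ to control top cohomology on singular varieties, and Lemma~\ref{lm:omega} is an elementary observation of the same kind. Brown~\cite[Proposition~6.1]{brown} treats disconnected divisors on normal Cohen--Macaulay varieties by Serre duality. In local algebra, connectedness is related to the indecomposability of the canonical module by Hochster--Huneke~\cite{ho+hu}. The reduction of (ii) to (i) is Halic's, and relies on an argument of Ottem which we reproduce.

The first section contains two lemmas, the second the proof of the theorem, and the third the counterexample. The textbook results that we quote are stated in the appendix.

\section{Dualizing sheaves and $q$-ample subvarieties}

\begin{notation}\label{not:X}
The ground field $\kk$ is algebraically closed, of any characteristic. Varieties are integral, and connected spaces are non-empty. We write $\cd(U)\les c$ if $H^t(U,\eG)=0$ for all $t>c$ and all coherent sheaves $\eG$ on $U$. This bound passes to every scheme finite over $U$, in particular to closed subschemes, because finite direct images preserve coherence and cohomology.

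Throughout, $X$ is a projective variety of dimension $n$ and $Y\subset X$ is a closed subscheme. We denote by $\sigma:\tilde X\to X$ the blow-up of $Y$, and by $E=\sigma^{-1}(Y)$ the exceptional Cartier divisor. Thus $\tilde X\sm E\cong X\sm Y$.
\end{notation}

\subsection{Top cohomology of the dualizing sheaf}

Whatever its singularities, $X$ carries a coherent sheaf $\omega=\omega_X$ of generic rank one such that
\begin{equation}\label{eq:dual}
H^n(X,\eF)^\vee\cong\Hom(\eF,\omega)\quad\text{for all coherent }\eF
\qquad\text{(cf.~\ref{app:dual})}.
\end{equation}

\begin{lemma}\label{lm:omega}
One has $H^n(X,\omega)\cong\kk$, and $H^n(X,\omega(A))=0$ for every non-zero effective Cartier divisor $A\subset X$.
\end{lemma}

\begin{proof}
The torsion subsheaf $\eT\subset\omega$ is supported in dimension less than $n$. Hence $\Hom(\eT,\omega)\cong H^n(X,\eT)^\vee=0$, so $\eT=0$. As $\omega$ has rank one, the finite-dimensional $\kk$-algebra $\End(\omega)$ therefore embeds into the function field of $X$. It follows that $H^n(X,\omega)^\vee\cong\End(\omega)=\kk$.

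Likewise, $H^n(X,\omega(A))^\vee\cong\Hom(\omega,\omega(-A))$ consists of the scalars which send $\omega$ into its subsheaf $\omega(-A)$. This subsheaf is proper, by Nakayama's lemma at a point of $A$, so zero is the only such scalar.
\end{proof}

\subsection{Complements of $q$-ample subvarieties}

This subsection is needed only for case (ii).

\begin{definition}[{cf.~\cite[Definition~1.2]{hlc}}]
Put $\delta:=\dim X-\dim Y$. The subscheme $Y$ is \emph{$q$-ample} if every coherent sheaf $\eF$ on $\tilde X$ satisfies $H^t(\tilde X,\eF(mE))=0$ for $t\ges q+\delta$ and $m\gg0$.
\end{definition}

\begin{lemma}[{cf.~\cite[Proposition~5.1]{ottm}}]\label{lm:cd}
If $Y$ is $q$-ample, then $\cd(X\sm Y)\les q+\delta-1$.
\end{lemma}

\begin{proof}
Extend a coherent sheaf $\eG$ on $\tilde X\sm E$ to a coherent sheaf $\eF$ on $\tilde X$. Since $E$ is locally given by one equation, the inclusion $j:\tilde X\sm E\to\tilde X$ is affine and $j_*\eG=\varinjlim\eF(mE)$. So $H^t(\tilde X\sm E,\eG)=\varinjlim H^t(\tilde X,\eF(mE))=0$ for $t\ges q+\delta$.
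\end{proof}

\section{Connectedness results}

\begin{notation}
Let $f:V\to X$ be a morphism from a projective variety, and $Z:=f^{-1}(Y)$.
\end{notation}

\subsection{Pre-images by surjective morphisms}

\begin{proposition}\label{prop:conn}
If $\cd(X\sm Y)\les n-2$, then $Y$ is connected.
\end{proposition}

\begin{proof}
Since $H^n(X,\omega)\neq0$, the subscheme $Y$ is non-empty. We may suppose $Y\neq X$. Then $\tilde X$ is a projective variety of dimension $n$ and $\sigma(E)=Y$. Replacing $(X,Y)$ by $(\tilde X,E)$, we may therefore assume that $Y$ is an effective Cartier divisor.

If $Y$ is disconnected, it is the sum of two disjoint, non-zero effective Cartier divisors $A,B$. The open sets $X\sm A$ and $X\sm B$ cover $X$, and their Mayer--Vietoris sequence reads
\[
0=H^{n-1}(X\sm Y,\omega)\longrightarrow H^n(X,\omega)\stackrel{\rho}{\longrightarrow}H^n(X\sm A,\omega)\oplus H^n(X\sm B,\omega).
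\]
The map $\omega\to\omega(A)$ is an isomorphism over $X\sm A$, so the first component of $\rho$ factors through $H^n(X,\omega(A))$. This group is zero by Lemma~\ref{lm:omega}. The same applies to $B$. Thus $\rho$ is both injective and zero, which contradicts $H^n(X,\omega)\cong\kk$.
\end{proof}

\begin{theorem}\label{thm:cd}
If $f$ is surjective and $\cd(X\sm Y)\les n-2$, then $Z$ is connected.
\end{theorem}

\begin{proof}
Let $V\stackrel{g}{\to}X'\stackrel{h}{\to}X$ be the Stein factorization (cf.~\ref{app:stein}), and $Y':=h^{-1}(Y)$. As $h$ is finite and surjective, $\dim X'=n$ and $\cd(X'\sm Y')\les n-2$. By Proposition~\ref{prop:conn}, $Y'$ is connected. The map $g$ is closed and has connected fibres, so $Z=g^{-1}(Y')$ is connected too.
\end{proof}

\subsection{Pre-images of partially ample subvarieties}

\begin{theorem}\label{thm:q}
If $Y$ is $\big(\dim f(V)+\dim Y-\dim X-1\big)$-ample, then $Z$ is connected.
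\end{theorem}

\begin{proof}
Lemma~\ref{lm:cd} gives $\cd(X\sm Y)\les\dim f(V)-2$. The closed subscheme $f(V)\sm Y$ of $X\sm Y$ inherits this bound, so Theorem~\ref{thm:cd} applies to $V\to f(V)$.
\end{proof}

\subsection{Fundamental groups}

By a \emph{cover} we mean a finite \'etale surjective morphism. A point $v\in V$ is (geometrically) \emph{unibranch} if, in every \'etale $V$-scheme, each point over $v$ lies on a single irreducible component. Normal points are unibranch, since \'etale morphisms preserve normality. Base points are taken in $Z$.

\begin{corollary}\label{cor:pi1}
Assume the hypotheses of either~\ref{thm:cd} or~\ref{thm:q}. Then $\pi_1^{alg}(Z)\to\pi_1^{alg}(V)$ is surjective if and only if the following holds:
\begin{enumerate}
\item[$(*)$] in every connected cover of $V$, any two irreducible components are joined by a chain of components in which consecutive members share a point lying over $Z$.
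\end{enumerate}
In particular, it is surjective if $V\sm Z$ is unibranch, or if all connected covers of $V$ are irreducible.
\end{corollary}

\begin{proof}
Let $p:W\to V$ be a connected cover, with irreducible components $W_i$. As $p$ is finite and flat, each $W_i$ is a projective variety mapping onto $V$. So $fp(W_i)=f(V)$, and $Z_i:=W_i\cap p^{-1}(Z)$ is connected by~\ref{thm:cd} or~\ref{thm:q}. Hence $p^{-1}(Z)=\bigcup Z_i$ is connected exactly when $W$ has the property in~$(*)$. The equivalence now follows from~\ref{app:pi1}.

If $V\sm Z$ is unibranch, distinct components of $W$ meet only over $Z$, so the connectedness of $W$ provides the required chains. If $W$ is irreducible, there is nothing to check.
\end{proof}

\begin{remark}
For arbitrary $V$, the corollary applies to the normalization $V^\nu\to V\to X$. So, for compatible base points, the image of $\pi_1^{alg}(Z)$ in $\pi_1^{alg}(V)$ always contains that of $\pi_1^{alg}(V^\nu)$.
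\end{remark}

\section{An example with a non-normal source}

Condition $(*)$ is not automatic. Consequently, the assertions about $\pi_1^{alg}$ in~\cite[Corollary~2.3, Theorem~2.7(i)]{hlc} do need an additional hypothesis.

\begin{example}\label{expl}
In $\PP^5$, with coordinates $[x_0:x_1:y_0:y_1:z_0:z_1]$, consider the smooth quadric surfaces
\[
Q=\{z_0=z_1=0,\ x_0x_1=y_0y_1\},\qquad Q'=\{y_0=y_1=0,\ x_0x_1=z_0z_1\}.
\]
They meet precisely at $a=[1:0:0:0:0:0]$ and $b=[0:1:0:0:0:0]$, so $W:=Q\cup Q'$ is connected. The involution
\[
x_0\leftrightarrow x_1,\qquad y_0\leftrightarrow z_0,\qquad y_1\leftrightarrow z_1
\]
exchanges $Q$ with $Q'$ and $a$ with $b$, so it acts freely on $W$. The quotient map $p:W\to V$ is thus a connected double cover. The surface $V$ is reduced, and it is irreducible because $V=p(Q)$.

The invariant linear forms $x_0+x_1$, $y_0+z_0$, $y_1+z_1$ have no common zero on $W$. They define a finite surjective morphism $W\to\PP^2$, which descends to a finite surjective morphism $f:V\to X:=\PP^2$. In particular, $V$ is projective.

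Let $Y\subset\PP^2$ be the line on which the first coordinate vanishes. Its complement is affine, it is $0$-ample, and $\dim f(V)+\dim Y-\dim X-1=0$. So the hypotheses of both~\ref{thm:cd} and~\ref{thm:q} hold. However, the hyperplane $H=\{x_0+x_1=0\}$ avoids $a$ and $b$, and therefore
\[
p^{-1}\big(f^{-1}(Y)\big)=(Q\cap H)\sqcup(Q'\cap H)
\]
is a disjoint union of two conics. By~\ref{app:pi1}, the map $\pi_1^{alg}(f^{-1}(Y))\to\pi_1^{alg}(V)$ is not surjective.
\end{example}

\appendix
\section{Standard results}

We use freely the basic properties of blow-ups, coherent sheaves and their cohomology, as in~\cite[Chapters~II, III]{hart-ag}, and of quotients by finite groups, as in~\cite[Expos\'e~V, \S\S1--2]{sga1}. Beyond these, we quote three statements.

\begin{proposition}[{\cite[Proposition~III.7.5 and its proof]{hart-ag}}]\label{app:dual}
Let $X\subset\PP^N$ be a closed subvariety of dimension $n$ and codimension $c$. Then $\omega:=\mathcal Ext^c_{\PP^N}(\eO_X,\omega_{\PP^N})$ satisfies~\eqref{eq:dual}.
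\end{proposition}

This is duality in top degree only, and requires no Cohen--Macaulay hypothesis. The rank of $\omega$ is read off from the formula. The local ring $R$ of $\PP^N$ at the generic point of $X$ is regular of dimension $c$, with residue field $K=\kk(X)$, and the Koszul complex gives $\Ext^c_R(K,R)\cong K$.

\begin{proposition}[{\cite[Corollary~III.11.5 and its proof]{hart-ag}}]\label{app:stein}
A morphism $f:V\to X$ of projective varieties factors as $V\stackrel{g}{\to}X'\stackrel{h}{\to}X$, where $X'=\Spec f_*\eO_V$ is a projective variety, $g$ is surjective with connected fibres, and $h$ is finite.
\end{proposition}

\begin{proposition}[{\cite[Expos\'e~V, Proposition~6.9]{sga1}}]\label{app:pi1}
A morphism $Z\to V$ of connected noetherian schemes induces a surjection on $\pi_1^{alg}$ if and only if $Z\times_VW$ is connected for every connected cover $W\to V$.
\end{proposition}

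\end{document}
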